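\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\widehat{\mathbb{C}}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\cu}{\check u}
\newcommand{\per}{\operatorname{Per}_1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\ind}{\operatorname{ind}}

\newtheorem{theorem}{Theorem}
\newtheorem*{uhre}{Uhre's Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Limits of Quadratic Rational Maps:\\ Uniform Convergence at the Parabolic Slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

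\begin{document}
\maketitle

\begin{abstract}
For $\lambda\in\D$, the line $\per(\lambda)$ of quadratic rational maps consists of a copy $M^\lambda$ of the Mandelbrot set and a slice of the Cantor locus. Uhre proved that a parameter of the Cantor locus with a fixed dynamical marking has a limit as $\lambda$ tends subhorocyclically to a root of unity $\omega=e^{2\pi ip/q}$.

We prove that this convergence is uniform over all markings, and that it extends to the whole Mandelbrot set: the holomorphic motion of $M^\lambda$ converges uniformly in the spherical metric. No assumption is made on the critical orbit. For $\lambda\to\omega$, the sets $M^\lambda$ converge to their parabolic counterpart in $\per(\omega)$ if and only if the approach is subhorocyclic. This includes convergence to the parabolic Mandelbrot set when $\omega=1$. For $q\geq2$, the parameters that escape to infinity are exactly those of the $-p/q$ limb.
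\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Quadratic rational maps, taken up to M\"obius conjugacy, form a moduli space ${\bf rat}_2\cong\C^2$. The classes having a fixed point of eigenvalue $\lambda$ fill a line $\per(\lambda)$, on which the product $\sigma$ of the other two fixed point eigenvalues is an affine coordinate \cite{Mi}. For $\lambda\ne0$ the class with coordinate $\sigma$ is represented by
\[
G_{\lambda,a}(z)=\frac1\lambda\Big(z+a+\frac1z\Big),\qquad a^2=(\lambda-2)^2-\sigma\lambda^2 .
\]
This map has critical points $\pm1$, fixes $\infty$ with eigenvalue $\lambda$, and takes the same value at $z$ and $1/z$.

For $\lambda\in\D$ the line splits into the connectedness locus $M^\lambda$ and its complement $\RR^\lambda$, where both critical points are attracted to $\infty$. The sets $\RR^\lambda$ are the slices of the \emph{Cantor locus}. Let $\M$ be the Mandelbrot set. For $c\in\M$ there is a unique $\sigma=\Phi^\lambda(c)\in M^\lambda$ whose quadratic-like restriction is hybrid equivalent to $z^2+c$. The maps $\Phi^\lambda:\M\to M^\lambda$ form a holomorphic motion over $\D$, by work of Lyubich, Uhre and Bassanelli--Berteloot; see \cite[Section 2]{PR}.

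We study what happens when $\lambda$ tends to a root of unity $\omega=e^{2\pi ip/q}$. Milnor \cite{Mi} observed that the $-p/q$ limb of $M^\lambda$ disappears to infinity, and Petersen \cite{Pe} proved this by means of his stars; see also Epstein \cite{Ep} and Kabelka \cite{Ka}. Uhre \cite{Uh} labelled parameters in $\RR^\lambda$ by \emph{dynamical markings} $x$ in the parabolic basin of $\omega z+z^2$. She showed that for each fixed $x$ the parameter $\Phi^\lambda(x)$ has a limit when $\lambda\to\omega$ subhorocyclically.

Radial approach to $\omega$ is a pinching deformation. Convergence of pinching is known for geometrically finite maps, by Ha\"issinsky--Tan \cite{HT} and Cui--Tan \cite{CT}. For $\omega=1$, Ha\"issinsky's parabolic surgery \cite{Ha} applies when the critical point does not accumulate on the $\beta$ fixed point. Petersen and Roesch \cite{PR} proved with puzzles that the parabolic Mandelbrot set $M^1$ is homeomorphic to $\M$, and they point out that no general theorem provides boundary values for the motion $\Phi^\lambda$. The convergence results above treat one parameter at a time. None of them covers a critical orbit that accumulates on the cycle being pinched.

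\subsection{Short summary of results}
We show that $\Phi^\lambda$ converges uniformly, simultaneously on $\M$ and on the set of all admissible markings (Theorem \ref{thm:uniform}). Thus in Uhre's theorem the marking may vary arbitrarily with $\lambda$: it may approach the Julia set or run into the ends of the \'Ecalle cylinders. We identify the image of $\M$ under the limit map, and show that subhorocyclic approach is necessary as well as sufficient (Theorem \ref{thm:hausdorff}). Finally we prove the converse of Petersen's divergence result (Theorem \ref{thm:limb}).

We do not determine the finite fibres of the limit map. In particular, we do not prove that for $\omega=1$ it coincides with the homeomorphism of \cite{PR}.

\section{Statement of results}

Fix $p/q$ in lowest terms, with $q\geq1$, and let $\omega=e^{2\pi ip/q}$. For $\lambda\in\D$ near $\omega$ put
\[
L=q\Log(\lambda\bar\omega),\qquad \tau=-\frac{2\pi}{qL},\qquad m=m(\lambda)=\re\tau .
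\]
The half-planes $\re\tau>m_0$, with $m_0>1/q^2$, correspond to horodisks at $\omega$. A sequence tends to $\omega$ \emph{subhorocyclically} if $m(\lambda_k)\to\infty$.

\paragraph{Dynamical markings.}
We recall what is needed from \cite{Uh}. Let $A$ be the parabolic basin of $\PP(z)=\omega z+z^2$. Let $B^0,\dots,B^{q-1}$ be its immediate components in counterclockwise order, with $-\omega/2\in B^0$, and let $S^j$ be the component of $\overline A\setminus\{0\}$ containing $B^j$. Normalize the Fatou coordinate by $\phi\circ\PP=\phi+1/q$ and $\phi(-\omega/2)=0$. For $\delta\ge0$ let $\mathcal P^j_\delta\subset B^j$ be the petal that $\phi$ maps univalently onto $\{\re w>\delta\}$. Put
\[
\A_m=\{|\im\phi|<m/2\}\cup\bigcup_{n\geq0}\PP^{-n}(0),\qquad
\A_m^*=\A_m\setminus\Big(\{0,-\omega^2/4\}\cup\bigcup_j\mathcal P^j_{1/q}\Big),
\]
and $\A^*=\bigcup_m\A_m^*$.

Let $\PP_\lambda(z)=\lambda z+z^2$, with basin $A_\lambda$ and linearizing coordinate $\phi_\lambda$, normalized by $\phi_\lambda(-\lambda/2)=1$. A point $y\in A_\lambda$ \emph{marks} $f$ if a conformal conjugacy from $\PP_\lambda$ to $f$ sends $-\lambda^2/4$ and $y$ to the two critical values of $f$. The domain of this conjugacy is determined by $y$ and by the foliation $\im(\log\phi_\lambda/L)=\text{const}$. There is also a conjugacy $h_\lambda:\A_{m(\lambda)}\to A_\lambda$ from $\PP$ to $\PP_\lambda$. Near the attracting axis of $B^j$ it equals $\phi_\lambda^{-1}\circ\exp(L\phi+2\pi ij/q)$, and it is extended by lifting. Its image omits only the $q$ \emph{wires}, which are invariant arcs from $0$ to the Julia set, and their preimages.

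For $x\in\A^*_{m(\lambda)}$, let $\Phi^\lambda(x)\in\RR^\lambda$ be the unique parameter marked by $h_\lambda(x)$. The following facts come from \cite[Propositions 1, 3, 4, 6]{Uh}, where the parametrization of $\RR^\lambda$ builds on Goldberg and Keen \cite{GK}.
\begin{itemize}
\item $\Phi^\lambda(x)$ is holomorphic in $\lambda$, and $\Phi^\lambda(\A^*_{m(\lambda)})$ is dense in $\RR^\lambda$.
\item Two different markings give the same parameter exactly when they lie on $\partial\mathcal P^{p+j}_{1/q}$ and $\partial\mathcal P^{p-j}_{1/q}$ for some $j$, with opposite values of $\im\phi$.
\end{itemize}
These constructions do not use the standing assumption $q\geq2$ of \cite{Uh}, and we allow $q=1$.

\begin{uhre}[{\cite[Theorems 1 and 2]{Uh}}]
Let $q\geq2$, fix $x\in\A^*$, and let $\lambda\to\omega$ subhorocyclically. If $x\notin S^p$, then $\Phi^\lambda(x)$ tends to the parameter of $\per(\omega)$ marked by $x$ relative to $\PP$. If $x\in S^p$, then $\Phi^\lambda(x)\to\infty$.
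\end{uhre}

\subsection{Main result 1: Uniform convergence}
Let $d$ be the spherical distance on $\CC$.

\begin{theorem}\label{thm:uniform}
There is a map $\Phi^\omega:\M\sqcup\A^*\to\CC$ such that
\[
\sup\Big\{d\big(\Phi^\lambda(\xi),\Phi^\omega(\xi)\big):\ \xi\in\M\sqcup\A^*_{m(\lambda)}\Big\}\longrightarrow0
\qquad\text{as } m(\lambda)\to\infty .
\]
In particular $\Phi^\omega$ is continuous on $\M$.
\end{theorem}

For $q\geq 2$, the restriction of $\Phi^\omega$ to $\A^*$ is of course Uhre's limit.

\subsection{Main result 2: The limit of the connectedness loci}
The fixed point $\infty$ of $G_{\omega,a}$ is \emph{non-degenerate} if it has multiplicity $q+1$ for the $q$th iterate. Let $\RR^\omega_\circ$ be the open set of $\sigma$ for which it is non-degenerate and its parabolic basin, an open subset of the Fatou set, contains both critical points. Put $M^\omega=\C\setminus\RR^\omega_\circ$. For $\omega=1$ this is the parabolic Mandelbrot set. Let $\mathcal B^\omega$ be the bifurcation locus of $\per(\omega)$. Closures and Hausdorff limits are taken in $\CC$.

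\begin{theorem}\label{thm:hausdorff}
We have $\Phi^\omega(\M)=\overline{M^\omega}$ and $\Phi^\omega(\partial\M)=\overline{\mathcal B^\omega}$. For a sequence $\lambda_k\to\omega$ in $\D$ the following are equivalent:
\begin{enumerate}
\item $\lambda_k\to\omega$ subhorocyclically;
\item $\Phi^{\lambda_k}\to\Phi^\omega$ uniformly on $\M$;
\item $M^{\lambda_k}\to\overline{M^\omega}$ in the Hausdorff metric.
\end{enumerate}
\end{theorem}

\subsection{Main result 3: The parameters that diverge}
Let $\mathbf L_s$ denote the limb of $\M$ of internal angle $s$, including its root.

\begin{theorem}\label{thm:limb}
Let $q\geq2$ and $c\in\M$. Then $\Phi^\omega(c)=\infty$ if and only if $c\in\mathbf L_{-p/q}$.
\end{theorem}

The proofs rest on a bound for the speed of $\tau\mapsto\Phi^\lambda(\xi)$. The Schwarz lemma gives $O(1/m)$, which just fails to be integrable. We improve this to $O(m^{-1-\kappa})$ near every parameter of $\per(\omega)$ outside an exceptional set. Section \ref{sec:local} treats the local dynamics. Section \ref{sec:trees} constructs curves across the repelling petals whose forward orbits are under control. Section \ref{sec:area} uses them to show that the points passing close to the parabolic point have polynomially small area, whatever the free critical orbit does. Section \ref{sec:speed} turns this into the speed bound. In Section \ref{sec:proofs} we rule out drift along the exceptional set and prove the theorems.

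Standard facts on rational dynamics are used as in \cite{MiB}, and those on $J$-stability as in \cite{MSS}. The letters $c,C$ denote positive constants in estimates.

\section{Dynamics near the parabolic point}\label{sec:local}

Call $\sigma$, or the map $G_{\omega,a}$, \emph{exceptional} if $\infty$ is degenerate, or a critical point has finite orbit, or there is an indifferent cycle other than $\infty$.

\begin{lemma}\label{lem:exc}
Only countably many $\sigma$ have a second parabolic cycle. The exceptional set is covered by countably many points and compact arcs $I$ of the following kind. Near $\{\omega\}\times I$ some cycle other than $\infty$ moves holomorphically with $(\lambda,\sigma)$, and its eigenvalue maps $\{\omega\}\times I$ injectively onto a proper arc of the unit circle.
\end{lemma}

\begin{proof}
Degeneracy, a given critical orbit relation, and the existence of another cycle of given period and given indifferent eigenvalue are algebraic conditions on $a$. Each fails when $G_{\omega,a}$ has a fixed point of eigenvalue $1/2$, by the Fatou--Shishikura inequality. So each has finitely many solutions. Away from $a=0$ and from the countably many parameters where cycles collide, an indifferent eigenvalue is therefore a non-constant holomorphic function of $\sigma$. Removing its critical points gives the arcs.
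\end{proof}

Fix $f_0=G_{\omega,a_0}$ with $\infty$ non-degenerate. We say that $f=G_{\lambda,a}$ is \emph{close} to $f_0$ if $|a-a_0|$ is small and $m=m(\lambda)$ is large, with thresholds depending on the constants chosen so far. We allow $f=f_0$, with $m=\infty$. Write $F=f^q$.

Removing non-resonant terms gives a local coordinate $\zeta$ at $\infty$, holomorphic in $(\lambda,a)$, in which $f$ reads $\lambda\zeta(1+b\zeta^q+b'\zeta^{2q}+O(\zeta^{3q}))$ with $b\neq0$. The $q$-to-one function $u=-\lambda^q/(qb\zeta^q)$ then satisfies
\begin{equation}\label{eq:u}
u\circ f=e^{-L}u+1+\gamma/u+O(u^{-2}),
\end{equation}
with $\gamma$ and the error term uniformly bounded. Fix $R_0$ so large that $\{|u|\geq R_0\}$ is a small neighbourhood of $\infty$ on which $f$ is injective, and so that for $f$ close to $f_0$
\begin{equation}\label{eq:step}
|u\circ f-u-1|\leq1/100\qquad\text{when } R_0\leq|u|\leq m^{3/4}.
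\end{equation}

The next lemma is in the spirit of McMullen's work on horocyclic perturbations \cite{Mc}; see also \cite{BT}. We prove the form that we need.

\begin{lemma}\label{lem:trap}
Let $f$ be close to $f_0$. If $2R_0\leq|u(z)|\leq m^{3/4}$ and $|\arg u(z)|\leq3\pi/4$, then $|u(f^n(z))|\geq|u(z)|/2$ for all $n$, and $f^n(z)\to\infty$.
\end{lemma}

\begin{proof}
Write $u_n=u(f^n(z))$, $u^*=1/(1-e^{-L})$ and $s=|u^*|$. Then $s\asymp1/|L|\geq cm$ and $\re(-L)\asymp m/s^2$. While $R_0\le|u_j|\leq s/10$, the step $u_{j+1}-u_j$ is within $1/8$ of $1$, so its argument is at most $\pi/12$ in absolute value. This gives $|u_n|\geq|u_0|/2$ and $|u_n-u^*|\geq s/2$ for $n\leq s/100$. It also settles the case $f=f_0$.

Let $n>s/100$, and assume $|u_j|\geq R_0$ and $|u_j-u^*|\geq s/2$ for $j<n$. Use \eqref{eq:u}, the identity $\frac1{u(u-u^*)}=\frac1{u^*}\big(\frac1{u-u^*}-\frac1u\big)$, and $\Log(u_{j+1}/u_j)=-L+e^L/u_j+O(u_j^{-2})$. They give
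\[
\Log\frac{u_{j+1}-u^*}{u_j-u^*}=-L-\frac\gamma{u^*}\Log\frac{u_{j+1}}{u_j}+O\Big(\frac1{s^2}+\frac1{s|u_j|^2}\Big).
\]
In a time interval of length at most $s/100$, either $|u_j|\geq s/20$ throughout, or $|u_j|\leq s/10$ throughout. In the second case $\re u_j$ grows by at least $7/8$ at each step. In both cases $\sum|u_j|^{-2}$ and the net change of $\arg u_j$ over the interval are bounded. Summing and taking real parts, we get for large $m$
\[
s\log\frac{|u_n-u^*|}{|u_0-u^*|}\geq\frac{cmn}s-C-C\Big|\log\frac{|u_n|}{|u_0|}\Big| .
\]
If $|u_n-u^*|<s/2$, the left side is below $-s/2$ and the right side is above $-C\log s$, which is impossible. Moreover the left side is at most $2(|u_n|+|u_0|)$, and $|u_0|\leq m^{3/4}$. Hence $|u_n|\geq c'mn/s\geq c'm/100$. This closes the induction and shows that $u_n\to\infty$.
\end{proof}

Consequently, if $f$ is close to $f_0$, a given compact subset of the parabolic basin of $f_0$ lies in the basin of $f$. Its orbits remain uniformly near those of $f_0$, and they avoid a fixed neighbourhood of $0$.

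The other preimage of $\infty$ is $0$. For $R\geq R_0$ put
\[
\cu(z)=u(1/z),\qquad V_R=\{|\cu|>R\}\ni0,\qquad Z_R=\bigcup_{n\geq0}f^{-n}(V_R).
\]
Since $f(z)=f(1/z)$, Lemma \ref{lem:trap} gives the following.
\begin{equation}\label{eq:noreturn}
\text{If } 2R_0\leq|\cu(z)|\leq m^{3/4}\text{ and }|\arg\cu(z)|\leq\tfrac{3\pi}4,\text{ then } f(z)\notin Z_{R_0}.
\end{equation}
Also, by \eqref{eq:step}, the local inverse of $f$ moves points with $|u|\geq2R_0$ and $|\arg(-u)|\leq3\pi/4$ steadily to the left. Up to modulus $m^{3/4}$, their backward orbits never lose more than half of $|u|$.

A \emph{pullback} of a topological disk $D$ is a component of some $f^{-n}(D)$. If $D$ misses the orbit of one of the two critical values, all its pullbacks are disks. This will always be the case below.

\begin{lemma}\label{lem:dist}
Let $W\subsetneq\C$ be simply connected and let $g:W\to\D$ be proper of degree at most $k$. Let $W'$ be a component of $g^{-1}((1-\epsilon)\D)$, and let $\Delta\subset(1-\epsilon)\D$ be a disk of radius $\epsilon$. Then $W'\cap g^{-1}(\Delta)$ contains a round disk of radius $\diam(W')/C$, where $C=C(k,\epsilon)$.
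\end{lemma}

\begin{proof}
The hyperbolic diameter of $W'$ in $W$ is bounded in terms of $k$ and $\epsilon$ \cite[Lemma 2.1]{ST}. By the Schwarz lemma, $W'\cap g^{-1}(\Delta)$ contains a hyperbolic ball of definite radius. Now apply Koebe's theorem.
\end{proof}

\section{Trees and crossings}\label{sec:trees}

In this section $f=f_0$ is non-exceptional, the critical point $1$ lies in the parabolic basin, and $-1$ lies in the Julia set $J$. All cycles other than $\infty$ are then repelling, and the basin is the whole Fatou set.

Let $\varphi$ be the Fatou coordinate with $\varphi\circ f=\varphi+1/q$ and $\varphi(1)=0$. Let $\ell$ be the arc from $1$ to $\infty$ that $\varphi$ maps onto $[0,\infty)$ within the closure of the maximal petal. Put
\[
T_0=\{\infty\}\cup f(\ell)\cup\dots\cup f^q(\ell),\qquad T_n=f^{-n}(T_0),\qquad T=\bigcup_nT_n .
\]
The star $T_0$ is forward invariant, and $\arg u\to0$ along its $q$ branches. Each $T_n$ contains exactly one critical value, so inductively each $T_n$ is a finite tree.

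The set $E=T_1\setminus T_0$ is connected. It is attached to $T_0$ at the single point $F(1)$, and it lies in the basin except for the point $0$. The set $T_{n+1}\setminus T_n$ consists of $2^n$ homeomorphic lifts of $E$, which we call the \emph{pieces of generation $n$}. Each is attached to $T_n$ at one point, its \emph{root}. Along the arc in $T$ from any point to $\infty$ the generation decreases, so that arc meets at most one piece of each generation.

\subsection{Landing at repelling points}
A \emph{tail} at a periodic point $\alpha$ is an arc in $T$ that converges to $\alpha$ and is mapped into itself by the local inverse branch at $\alpha$ of some iterate. Tails are analogues of the bubble rays of \cite{AY,Du}. The next lemma is an analogue of the landing theorem of Douady, Eremenko--Levin and Pommerenke \cite{EL}, \cite[\S18]{MiB}. The difficulty is that the orbit of $-1$ may accumulate on $0\in E$.

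\begin{lemma}\label{lem:tail}
There is a tail at every repelling periodic point $\alpha$.
\end{lemma}

\begin{proof}
Let $k$ be the period of $\alpha$ and let $h$ be the inverse branch of $f^k$ on a linearizing disk at $\alpha$. Diameters and areas refer to the metric $|dz|/|z-\alpha|$.

For large $n$, write $E$ as a union of $O(\log n)$ connected sets $E_l$, each well inside a disk $D_l$, of three types:
\begin{itemize}
\item finitely many fixed disks, compactly contained in the basin;
\item disks $\{|\cu-t|<t/2\}$ along the $q$ branches at $0$, where $t$ runs through a geometric progression up to $Cn$;
\item the disk $V_{2n}$.
\end{itemize}
Choose a subdisk $\Delta_l$ of definite relative size well inside each $D_l$. In $V_{2n}$ choose it with $|\cu|\asymp n$ and $|\arg\cu|<\pi/2$. By \eqref{eq:noreturn}, for each $z$ there are at most $C$ pairs $(i,l)$ with $f^i(z)\in\Delta_l$.

Pullbacks of the $D_l$ by $f^i$, $i\leq n$, have bounded degree. For the first two types, the orbit of $-1$ misses $D_l$ and the orbit of $1$ visits it a bounded number of times. For the third type, \eqref{eq:step} shows that two visits to $V_{2n}$ are more than $n$ iterates apart. All these pullbacks omit $\alpha$ and $\infty$, so Lemma \ref{lem:dist} applies in the coordinate $\log(z-\alpha)$. For a piece $E'$ of generation $i\leq n$, the lift of $E_l$ to $E'$ therefore lies in a set $W(E',l)$, as in that lemma, with
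\[
\diam W(E',l)^2\leq C\area\Delta(E',l),\qquad \Delta(E',l)=W(E',l)\cap f^{-i}(\Delta_l).
\]
Also $\diam W(E',l)\leq C$, because the logarithmic image contains no disk of radius greater than $\pi$. So $\diam E'\leq C\log n$.

The tree $T$ accumulates on $\alpha$. Applying $h$ repeatedly to one of its points, we find for arbitrarily large $n$ a point of generation $n$ with $\log|z-\alpha|\leq-2cn$. Follow the arc in $T$ from this point towards $\infty$ until $\log|z-\alpha|=-cn$. Let $\mathcal E$ be the family of at most $n+1$ pieces met on the way. For $E'\in\mathcal E$, all the sets $W(E',l)$ lie in the linearizing disk.

Suppose that the pieces $h^j(E')$, for $E'\in\mathcal E$ and $j\geq0$, are pairwise distinct. Then any point lies in at most $C$ of the sets $h^j(\Delta(E',l))$. Indeed, there are at most $C$ possibilities for $l$ and the generation of $h^j(E')$. These determine the pullback containing the point, and a pullback of bounded degree contains a bounded number of lifts of $E_l$. Integrating over a fundamental annulus of $h$ very near $\alpha$ gives $\sum\area\Delta(E',l)\leq C$. By the Cauchy--Schwarz inequality,
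\[
cn\leq\sum_{E'\in\mathcal E}\sum_l\diam W(E',l)\leq C\sqrt{n\log n},
\]
which is false for large $n$.

So there are $E',E''\in\mathcal E$ and $j\geq1$ with $h^j(E')=E''$. Let $\theta$ be the subarc between their roots. Then $\bigcup_{i\geq0}h^{ij}(\theta)$ is a tail at $\alpha$.
\end{proof}

\subsection{Crossing the repelling petals}
Choose a tail at each fixed point of $F$ other than $\infty$. Let $X$ be the union of these fixed points, the forward orbits of the tails, and a tree $T_n$ with $n$ large. Two tails are eventually equal or eventually disjoint, so $X$ is a finite connected graph with $f(X)\subset X$. We allow ourselves to replace $X$ by an iterated preimage. The following properties persist.
\begin{itemize}
\item $X$ coincides with $T_0$ near $\infty$.
\item $X\cap J$ consists of iterated preimages of $\infty$ and of finitely many iterated preimages of repelling cycles. In particular, $X$ misses the orbit of $-1$.
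\item A backward orbit in $X$ is either constantly $\infty$ or converges to a repelling cycle. Indeed, in $T$ its generation tends to infinity, so it ends up in the tails.
\end{itemize}

The set $\{|u|>10R_0,\ |\arg(-u)|<3\pi/4\}$ has $q$ components. A \emph{crossing} is a path in one of them from the positive to the negative imaginary $u$-axis.

\begin{prop}\label{prop:cross}
After replacing $X$ by an iterated preimage, each of the $q$ components contains a crossing which is a concatenation of a path in $X$ and two paths in the basin.
\end{prop}

\begin{proof}
Fix one of the $q$ sectors at $\infty$ between consecutive branches of $T_0$. Let $Y_j$ be the component of $\CC\setminus F^{-j}(X)$ containing it near $\infty$. These are nested disks, and the degree of $F:Y_{j+1}\to Y_j$ is non-increasing in $j$. Replacing $X$, we may assume that it is a constant $k$.

The Riemann maps $\pi_j:\D\to Y_j$ extend continuously to $\overline\D$ and are finite-to-one on the boundary. So the univalent map $\iota=\pi_0^{-1}\circ\pi_1$ extends continuously to $\overline\D$. The map $B=\pi_0^{-1}\circ F\circ\pi_1$ is a Blaschke product of degree $k$. Call $e\in\partial\D$ \emph{fixed} if $\iota(e)=B(e)$.

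A fixed $e$ corresponds to a sector at a fixed point of $F$, near which $F^{-1}(X)=X$. By reflection, $g=B\circ\iota^{-1}$ is a holomorphic germ at $e'=\iota(e)$. It preserves the circle and is conjugate to $F$ in the sector. Steps 1 and 2 show that $k=1$, by a count modelled on that of Goldberg and Milnor \cite{GM}.

\smallskip\noindent\emph{Step 1: there are at least $k$ fixed $e$.}
By Rouch\'e's theorem, $B=e^{-\epsilon}\iota$ has $k$ solutions in $\D$ for $\epsilon>0$. Since all fixed points of $F$ lie in $X$, these solutions accumulate only on fixed points $e\in\partial\D$ as $\epsilon\to0$. It suffices to show that at most one tends to each $e$. In the coordinate $t$ given by $z=e'e^{it}$, the equation is $g(t)=t+i\epsilon$ with $\im t>0$.

If $\pi_1(e)$ is repelling, then $g$ has no attracting petal. So $g'(0)\neq1$ and there is at most one solution. If $\pi_1(e)=\infty$, then $g$ is parabolic and both real directions attract. There is exactly one repelling direction in the upper half-plane, because the sector contains one repelling petal of $F$. Hence $g(t)=t-bt^3+\cdots$ with $b>0$, and exactly one of the three solutions has $\im t>0$.

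\smallskip\noindent\emph{Step 2: $k=1$.}
Suppose $k\geq2$. Let $\Pi$ be the union of the forward $F$-orbits of the critical points of $F|_{Y_1}$. By the Riemann--Hurwitz formula, these critical points lie in every $Y_j$, and hence so does $\Pi$. Also $\Pi\subset J$, since the points that $f$ eventually maps to $1$ in fewer than $q$ steps lie in $F^{-1}(X)$. We identify $\Pi$ with $\pi_0^{-1}(\Pi)\subset\D$.

The map $\iota$ preserves the cyclic order of the points that it sends to the circle. There are at least $k$ arcs between consecutive fixed points, and $B$ makes only $k-1$ extra turns in total. So $B$ maps one of these arcs, say $(e_1,e_2)$, homeomorphically onto $I=(e_1',e_2')$.

We claim that $\overline\Pi\cap I=\emptyset$. If $y\in\overline\Pi\cap I$, then, since $\Pi\subset\iota(\D)$, we have $y=\iota(y_1)$ for some $y_1\in(e_1,e_2)$ with $y^+=B(y_1)\in\overline\Pi\cap I$. Moreover $\pi_0(y^+)=F(\pi_0(y))$. The sequence $y,y^+,y^{++},\dots$ is strictly monotone, because $\iota$ and $B$ preserve order and $(e_1,e_2)$ contains no fixed point. But $\pi_0(y)\in X\cap J$ has a finite orbit and $\pi_0$ is finite-to-one. This contradiction proves the claim.

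Call a Jordan domain in $\D$ a \emph{lens} if it misses $\Pi$ and is bounded by $\overline I$ and a crosscut. By the claim, there is a lens $\Omega$. If $e_i'$ lies over $\infty$, we may take $\Omega$ to contain, near $\infty$, the whole region between the branch of $T_0$ along $I$ and the adjacent imaginary $u$-axis. This is possible because that region is in the basin.

On any lens, $B$ has an inverse branch sending $I$ to $(e_1,e_2)$. Its image misses $\pi_1^{-1}(\Pi)$ because $F(\Pi)\subset\Pi$. Since $\Pi\subset\iota(\D)$, the map $\iota\circ B^{-1}$ sends the lens into another lens, bounded by the image of the crosscut. So all iterates $(\iota\circ B^{-1})^j:\Omega\to\D$ are defined, and near $e_i'$ they agree with the iterated local inverses of $F$. They thus converge to $e_1'$ on one non-empty open subset of $\Omega$ and to $e_2'$ on another. (Over $\infty$, use the points with $\pi/4<|\arg u|<\pi/2$.) This contradicts Montel's theorem.

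\smallskip\noindent\emph{Step 3: the crossing.}
Now $h=\iota\circ B^{-1}$ is a continuous self-map of $\overline\D$. Let $e'$ correspond to the chosen sector at $\infty$. Then $h^j\to e'$ on the repelling petal, and hence locally uniformly in $\D$.

Let $y\in\partial\D\setminus\{e'\}$. If $h^j(y)\in\partial\D$ for all $j$, then $\pi_0(h^j(y))$ is a backward orbit in $X$. If it converges to a repelling cycle, so do the backward orbits of all points near $y$. If it is constantly $\infty$, then $y$ is another sector at $\infty$, and $h^j\to y$ on its repelling petal. Both are impossible. So some $h^j(y)$ lies in $\D$. It follows that $h^j\to e'$ uniformly on compact subsets of $\overline\D\setminus\{e'\}$.

Take $R'$ large and let $b_\pm$ be the points of the sector with $u=\pm iR'$. Join each of them to $T_0$ along $\{|u|=R',\ \re u\geq0\}$, which is in the basin. Connect the two endpoints by an arc of $\partial\D\setminus\{e'\}$. This gives a path $\gamma$ in $\overline\D\setminus\{e'\}$.

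The paths $\pi_0(h^j(\gamma))$ tend uniformly to $\infty$. By \eqref{eq:step}, they eventually lie in $\{\re u<-R'\}$. Each consists of a path in $F^{-j}(X)$ and two paths in the basin. Finally, join its endpoints back to $b_\pm$ along the backward orbits of short segments from $b_\pm$ to $h(b_\pm)$, which lie in the basin. The result is the required crossing.
\end{proof}

\section{The area estimate}\label{sec:area}

\begin{prop}\label{prop:area}
Let $f_0$ be non-exceptional, with $1$ in its parabolic basin. There are $C,\kappa>0$ such that, for all $f\neq f_0$ close to $f_0$, the spherical area of $Z_{\sqrt m}$ is at most $Cm^{-\kappa}$.
\end{prop}

For $R_1$ large, $Z_{R_1}$ misses a fixed disk in the basin. We measure areas and diameters of its subsets in a M\"obius coordinate with a pole at the centre of that disk, so that Euclidean and spherical quantities are comparable. The orbit of $1$ also misses $V_{R_1}$.

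Suppose first that $-1$ is in the Fatou set of $f_0$. It then lies in the parabolic basin or in an attracting basin. So for $f$ close to $f_0$ and $R_1$ large, both critical orbits miss $V_{R_1}$, and all pullbacks $W$ of $V_{R_1}$ are univalent. Fix a disk $\Delta\Subset V_{R_1}$ satisfying the hypothesis of \eqref{eq:noreturn}. Its preimages $\Delta_W\subset W$ are pairwise disjoint. By Koebe's theorem, the preimage of $V_R$ in $W$ has area at most $CR^{-2/q}\area\Delta_W$ for $R\geq2R_1$. Summing over $W$ proves the proposition in this case.

For the rest of the section, $f_0$ is as in Section \ref{sec:trees}.

\subsection{Perturbing the graph}
Let $\mathcal C$ be a compact subset of the basin of $f_0$ that is a neighbourhood of the basin paths in Proposition \ref{prop:cross}. Put $X_0=X\cup\bigcup_{n\geq0}f_0^n(\mathcal C)$.

\begin{lemma}\label{lem:Xf}
For $f$ close to $f_0$ there is a compact set $X_f$ with $f(X_f)\subset X_f$ and the following properties.
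\begin{enumerate}
\item $X_f$ lies in any prescribed neighbourhood of $X_0$ if $f$ is close enough.
\item $X_f$ contains a crossing in each of the $q$ components, and these crossings lie in a fixed compact set $\K_0\subset\C$.
\item For some fixed $R_1$, points of $X_f\cap V_{R_1}$ never return to $V_{R_1}$, and they satisfy $|\arg\cu|<\pi/4$ or $|\cu|>m^{3/4}/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct a continuous map $\jmath:X\to\CC$, uniformly near the identity, with $\jmath\circ f_0=f\circ\jmath$. It need not be injective.

Define $\jmath$ near the identity on the arc of $T_0$ from $f_0(1)$ to $f_0^{q+1}(1)$, sending the endpoints to $f(1)$ and $f^{q+1}(1)$. Extend it to $T_0$ by the functional equation, with $\jmath(\infty)=\infty$. By Lemma \ref{lem:trap}, it is continuous and near the identity. Extend it to $T_n$ by lifting edge by edge. This is possible because the only critical value on the tree is $f_0(1)$, and $\jmath$ sends it to $f(1)$. Extend it along the tails by the contracting inverse branches at the perturbed repelling cycles. Finally, extend it to the iterated preimage $X$ by finitely many further lifts.

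Put $X_f=\jmath(X)\cup\bigcup_nf^n(\mathcal C)$. Properties 1 and 2 follow at once, using Lemma \ref{lem:trap}. A point of $X_f$ near $0$ is mapped into the forward invariant set $\jmath(T_0)$, which stays away from $0$. By \eqref{eq:step}, the part of $\jmath(T_0)$ near $\infty$ has $|\arg u|<\pi/6$ until $|u|$ reaches $m^{3/4}-2$. After that it has $|u|>m^{3/4}/3$, by Lemma \ref{lem:trap}. This gives property 3.
\end{proof}

We say that $z$ \emph{jumps at level $R$} if its orbit meets $V_R$ and the first orbit point in $V_R$ lies in $V_{32R}$.

\begin{lemma}\label{lem:porous}
Let $\K\subset\C$ be compact and let $\eta>0$. There are $R_1$ and $\epsilon>0$ such that the following holds for $f$ close to $f_0$.
\begin{enumerate}
\item[(a)] Every pullback of $V_{R_1}$ that meets $X_f\cap\K$ has diameter less than $\eta$.
\item[(b)] Suppose $R_1\leq R\leq\sqrt m$, and $w\in\K\cap Z_{32R}$ does not jump at level $R$. Then there are a univalent map $\chi:\D\to D(w,\eta)\setminus X_f$ with $\chi(0)=w$, and a disk $\Delta\subset\D$ of radius $\epsilon$, such that $\chi(\Delta)\cap Z_{100R}=\emptyset$.
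\end{enumerate}
\end{lemma}

\begin{proof}
Call $x\in\C$ \emph{good} if, for every $\eta$, the lemma holds with some neighbourhood of $x$ in place of $\K$. The lemma holds for every compact set of good points. So we must show that all points of $\C$ are good.

\emph{Points of the basin of $f_0$.} A neighbourhood misses $Z_{R_1}$ for large $R_1$, so there is nothing to prove.

\emph{Points outside $X_0$.} Here (a) is vacuous. For (b), take a small round disk about $w$. Since the basin of $f_0$ is dense, this disk contains a fixed closed disk in that basin.

\emph{The point $0$.} By Lemma \ref{lem:Xf}(3), the only pullback in (a) is $V_{R_1}$ itself. In (b), we have $w\notin V_{32R}$ and $w\in Z_{32R}$. So $|\arg(-\cu(w))|<\pi/4$ by \eqref{eq:noreturn}. Let $\chi$ uniformize the component containing $w$ of
\[
\{|\cu(w)|/2<|\cu|<2|\cu(w)|,\ |\arg(-\cu)|<3\pi/4\}.
\]
This domain misses $X_f$ by Lemma \ref{lem:Xf}(3). By \eqref{eq:noreturn}, a subdisk of definite size around $\cu=i|\cu(w)|$ misses $Z_{100R}$.

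\emph{Preimages.} If $x\neq0$ is not critical and $f_0(x)$ is good, then $x$ is good. To see this, apply the local inverse branch of $f$, use $f(X_f)\subset X_f$, and note that a neighbourhood of $x$ misses $V_{R_1}$ for large $R_1$. In particular, all iterated preimages of $0$ in $X$ are good.

\emph{Repelling periodic points $\alpha\in X$.} Take a small closed annulus around $\alpha$ that contains a fundamental annulus in its interior. All its points are good by the previous cases. If a point near $\alpha$ is in $Z_{R_1}$, its orbit stays near the perturbed cycle until it reaches this annulus. We then pull back the conclusions by the contracting inverse branch.

The remaining points of $X\cap J$ are iterated preimages of such $\alpha$, and so they are good as well.
\end{proof}

\subsection{Fences}
Let $N$ be a large integer with $N\leq\sqrt m$. Extend each crossing in $X_f$ along the imaginary $u$-axis to $\pm2Ni$. Pull the resulting $q$ paths back $N$ times by the local inverse of $f$. By \eqref{eq:step}, they are moved by $-N$ up to an error $N/100$, so their ends lie in $|\arg u|<3\pi/4$. Join consecutive ends by paths in $\{|\arg u|\leq3\pi/4,\ 2N\leq|u|<3N\}$, and apply $z\mapsto1/z$.

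We obtain a closed curve $\Gamma_N\subset\{N/2<|\cu|<3N\}$ that winds once around $0$. We call it a \emph{fence}. The only points of the fence whose orbits can leave $\{|u|>4R_0\}$ at a positive time are those coming from the crossings. More precisely, Lemma \ref{lem:trap} and the construction give:
\begin{equation}\label{eq:fence}
\parbox{0.84\textwidth}{If $y\in\Gamma_N$, $j\geq1$ and $f^j(y)\notin\{|u|>4R_0\}$, then $j>N$ and $f^N(y)$ lies on a crossing. In particular $f^j(y)\in X_f$.}
\end{equation}

\begin{lemma}\label{lem:jump}
Let $\rho$ be a large integer with $2\rho\leq\sqrt m$. Suppose that $z$ jumps at level $\rho$, at time $n$. Let $W_j\ni f^j(z)$, for $0\le j\leq n$, be the pullbacks of $W_n=V_{16\rho}$. Then the $W_j$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Put $N=2\rho$. Apply Lemma \ref{lem:porous}(a) with $\K=\K_0$ and $\eta$ small. Let $W$ be a component of $f^{-i}(V_{R_1})$, $i\geq1$, that meets $\Gamma_N$. By \eqref{eq:fence}, $f^N(W)$ is a pullback of $V_{R_1}$ that meets a crossing, so it has $u$-diameter less than $1$. By \eqref{eq:step}, $W$ has $\cu$-diameter at most $1+N/50$, and so it misses $V_{16\rho}$. Hence a pullback of $V_{16\rho}$ of positive order that meets $V_{16\rho}$ cannot meet the fence, and is contained in $V_\rho$.

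If $W_i\cap W_j\neq\emptyset$ with $i<j$, then $W_{i+n-j}$ meets $V_{16\rho}$. So $f^{i+n-j}(z)\in V_\rho$. This contradicts the fact that $n$ is the time of first entry.
\end{proof}

\subsection{Proof of Proposition \ref{prop:area}}
We use a Vitali covering argument, of the kind familiar from area estimates for Siegel disks \cite{McS,PZ}. Let $R=4N$, with $N$ a large integer and $64R\leq\sqrt m$. Let $z\in Z_{3200R}$.

\paragraph{Claim.} There are a time $n$ and a topological disk $D\subset V_{R/8}$ with the following properties. The point $f^n(z)$ is well inside $D$. The disk $D$ contains a subdisk of definite relative size that misses $Z_{3200R}$. The pullbacks $W_j\ni f^j(z)$ of $D$ are pairwise disjoint, and they miss $V_{3200R}$ for $j<n$.

\begin{proof}[Proof of claim]
If $z$ jumps at level $\rho=R$ or $\rho=32R$, take $D=V_{16\rho}$ and use Lemma \ref{lem:jump}. By \eqref{eq:noreturn}, any subdisk in $\{16\rho<|\cu|<32\rho,\ |\arg\cu|<\pi/2\}$ misses $Z_{3200R}$.

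Otherwise, let $U$ be the component of $\CC\setminus\Gamma_N$ containing $0$, so that $V_R\subset U\subset V_{R/8}$. Let $w=f^n(z)$ be the first point of the orbit in $U$. Then $w\notin V_{32R}$, but its orbit enters $V_{32R}$ later. By Lemma \ref{lem:trap} and \eqref{eq:step}, the orbit of $f(w)$ moves to the right within $|\arg(-u)|<\pi/4$. At some time $t$ it reaches a point $w'=f^t(w)$ with $3R_0-2\leq|u(w')|\leq3R_0$.

The point $w'$ lies in a fixed compact set and does not jump at level $32R$. Lemma \ref{lem:porous}(b) gives a small disk $\chi(\D)\ni w'$ that is disjoint from $X_f$ and has a subdisk missing $Z_{3200R}$. Let $D\ni w$ be the univalent pullback of $\chi(\D)$ by $f^t$. By \eqref{eq:step}, $|\cu|<100R$ on $D$. So the corresponding subdisk of $D$ misses $Z_{3200R}$ too.

Neither $D$ nor any of its pullbacks meets $\Gamma_N$. Indeed, if $y\in\Gamma_N$ and $f^j(y)\in D$ with $j\geq0$, then $f^{j+t}(y)\in\chi(\D)$. But $f^{j+t}(y)\in X_f$ by \eqref{eq:fence}, a contradiction. Therefore $D\subset U$, and $W_j\cap U=\emptyset$ for $j<n$. If $W_i$ met $W_j$ with $i<j$, then $W_{i+n-j}$ would meet $D\subset U$. So the $W_j$ are pairwise disjoint.
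\end{proof}

At most one $W_j$ contains $-1$, and none contains $1$. Hence $f^n:W_0\to D$ has degree at most $2$. By Lemma \ref{lem:dist}, there is a round disk centred at $z$ that contains a round disk of comparable radius lying in $Z_{R/8}\setminus Z_{3200R}$. The Vitali covering lemma now gives
\[
\area Z_{3200R}\leq C\area(Z_{R/8}\setminus Z_{3200R}),
\]
and hence $\area Z_{3200R}\leq\frac C{C+1}\area Z_{R/8}$. Here $C$ is independent of $R$ and $f$. Iterating this inequality over the $c\log m$ available scales proves the proposition. \qed

\section{The speed of the motion}\label{sec:speed}

Let $\xi\in\M\sqcup\A^*_{m(\lambda)}$. The \emph{labelled representative} of $\Phi^\lambda(\xi)$ is the map $f=G_{\lambda,a}$, with the sign of $a$ chosen as follows. If $\xi\in\M$, then $1$ is the critical point in the basin of $\infty$. If $\xi$ is a marking, then the marking conjugacy sends $-\lambda^2/4$ to $f(1)$.

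\begin{lemma}\label{lem:label}
Suppose that $m(\lambda_k)\to\infty$ and that the labelled representatives $f_k$ of $\Phi^{\lambda_k}(\xi_k)$ converge to a non-exceptional map $f_0$. Then $1$ lies in the parabolic basin of $f_0$. If $\xi_k=x\in\A^*$ for all $k$, then so does $-1$.
\end{lemma}

\begin{proof}
Compose $h_{\lambda_k}\circ(\phi|_{\mathcal P^p_0})^{-1}$ with the marking conjugacy. If $\xi_k\in\M$, compose it instead with the conformal conjugacy between the two simply connected basins. We obtain univalent maps
\[
\psi_k:\{\re w>0,\ |\im w|<m(\lambda_k)/2\}\to\C\setminus\{0\},
\]
with $\psi_k(w+1)=f_k^q(\psi_k(w))$ and $\psi_k(1/q)=f_k(1)$. A subsequence converges on the right half-plane to a map $\psi$. This limit is not constant, because the orbit of $1$ under $f_0$ is infinite. So $\psi$ is univalent, and its image is forward invariant under $f_0^q$ and hence lies in the Fatou set.

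By Koebe's theorem, $|\psi'(n)|$ decays at most polynomially. So the image is not in an attracting basin, and it must be in the parabolic basin.

Now let $\xi_k=x$ for all $k$. Then $x$ is not an iterated preimage of $0$, since otherwise $-1$ would have finite orbit under $f_0$. So $f_k^n(-1)=\psi_k(w)$ for some fixed $n$ and $w$, and we pass to the limit.
\end{proof}

Let $\phi_f$ be the linearizing coordinate of $f$ at $\infty$, with $\phi_f(1)=1$, and put $w=\log\phi_f/L$. Changing the branch of the logarithm adds a multiple of $iq\tau$ to $w$. Applying $f$ adds $1/q-ip\tau$. So the \emph{height} $\im w\in\R/m\Z$ is well defined and $f$-invariant on the basin, away from the iterated preimages of $\infty$. Call a point \emph{high} if its height is at distance at least $m/4$ from $0$.

\begin{lemma}\label{lem:high}
Let $f_0$ be as in Proposition \ref{prop:area} and let $f\neq f_0$ be close to it. Then every high point lies in $Z_{\sqrt m}\cup\{|u|>\sqrt m\}$.
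\end{lemma}

\begin{proof}
Let $z$ be a point of the basin outside these two sets. Its orbit can enter $\{|u|>\sqrt m+2\}$ only through the inverse branch at $\infty$. By \eqref{eq:step}, it then moves to the right and enters $\{|u-10\sqrt m|<4\sqrt m\}$. We may assume that it enters a prescribed one of the $q$ components of this set. The same applies to the orbit of $1$.

Let $B$ be the corresponding component of $\{|u-10\sqrt m|<5\sqrt m\}$. By Lemma \ref{lem:trap}, orbits from $B$ tend to $\infty$ within a neighbourhood on which $f$ is injective. So $\phi_f$ is injective and non-zero on $B$. A univalent branch of $w$ on $B$ is given by
\[
Lw=\log\zeta+\sum_{j\geq0}\Log\frac{\zeta\circ f^{j+1}}{\lambda\,\zeta\circ f^j}+\text{const}.
\]
This formula shows that $L(w\circ F-w)$ is a logarithm of $\lambda^q$ near $0$. Hence $w\circ F=w+1$.

By \eqref{eq:step} and Koebe's theorem, $|dw/du|\leq C$ on the smaller disk. So the heights of $z$ and $1$ differ by $O(\sqrt m)$, and $z$ is not high.
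\end{proof}

\begin{prop}\label{prop:speed}
Every non-exceptional $\sigma_0\in\C$ has a neighbourhood $\mathcal N$, and constants $C,\kappa,m_0>0$, such that
\[
\Big|\frac{d}{d\tau}\Phi^\lambda(\xi)\Big|\leq Cm^{-1-\kappa}
\]
whenever $m=m(\lambda)\geq m_0$, $\xi\in\M\sqcup\A^*_m$ and $\Phi^\lambda(\xi)\in\mathcal N$.
\end{prop}

\begin{proof}
Let $f$ be the labelled representative. By Lemma \ref{lem:label}, we may assume that $f$ is close to a map $f_0$ as in Proposition \ref{prop:area}. Put $H=\im\phi(\xi)$ if $\xi\in A$, and $H=0$ otherwise. Then $|H|<m/2$.

Suppose $H\geq0$; the other case is symmetric. Let $\beta:\R\to\R$ be continuous, with $\beta(y+m)=\beta(y)+1$, vanishing on $[-m/4,m/2]$ and affine on $[m/2,3m/4]$. For $\tau'$ near $\tau$ put
\[
\Theta(w)=w+i(\tau'-\tau)\beta(\im w).
\]
This map preserves the horizontal foliation, commutes with real translations, and satisfies $\Theta(w+i\tau)=\Theta(w)+i\tau'$. Its Beltrami coefficient is
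\[
-\frac{(\tau'-\tau)\beta'}{2+(\tau'-\tau)\beta'} .
\]
Pull it back by $w$ and extend it by zero. This gives an $f$-invariant Beltrami form $\mu_{\tau'}$, holomorphic in $\tau'$ and supported on the high points. Its derivative $\dot\mu$ at $\tau'=\tau$ satisfies $\|\dot\mu\|_\infty\leq2/m$. Straighten it, fixing $0,1,\infty$. We obtain a map $G_{\lambda',a'}$, where $\lambda'$ corresponds to $\tau'$.

This map represents $\Phi^{\lambda'}(\xi)$. For $\xi\in\M$ this holds because the deformation is a hybrid equivalence. For $\xi=x$, deform $\PP_\lambda$ to $\PP_{\lambda'}$ in the same way. On the heights between $0$ and $H$, the map $\Theta$ sends $w=\phi-ij\tau$ to $\phi-ij\tau'$. By the definition of $h_\lambda$ and by lifting, the deformation therefore sends $h_\lambda(x)$ to $h_{\lambda'}(x)$. The marking conjugacy respects $w$, and hence the two Beltrami forms. It is thus carried to a marking conjugacy for $h_{\lambda'}(x)$.

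By the Ahlfors--Bers formula, the critical value $v=(a+2)/\lambda$ satisfies
\[
\frac{dv}{d\tau}=-\frac1\pi\int_\C\dot\mu(z)\frac{v(v-1)}{z(z-1)(z-v)}\,dx\,dy .
\]
For bounded $v$, the integral of the absolute value of the kernel over a set of spherical area $s$ is at most $C\sqrt s$. By Lemma \ref{lem:high} and Proposition \ref{prop:area}, the support of $\dot\mu$ has area at most $Cm^{-2\kappa}$ for some $\kappa\in(0,1)$. So $|dv/d\tau|\leq Cm^{-1-\kappa}$. Finally, $|d\lambda/d\tau|\leq Cm^{-2}$, and $\sigma$ is a holomorphic function of $(\lambda,v)$.
\end{proof}

\section{Proofs of Main Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
It suffices to show that the spherical diameter of $\{\Phi^\lambda(\xi):m(\lambda)\geq m_0\}$ tends to $0$ as $m_0\to\infty$, uniformly in $\xi\in\M\sqcup\A^*_{m_0}$.

Any two points of $\{\re\tau\geq m_0\}$ can be joined by going horizontally far to the right, then vertically, then horizontally back. The resulting path satisfies
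\begin{equation}\label{eq:path}
\int(\re\tau)^{-1-\kappa}|d\tau|\leq(1+2/\kappa)\,m_0^{-\kappa}\qquad\text{for every }\kappa>0.
\end{equation}
If the assertion fails, there are labels $\xi_k$ and such paths, with $m_0\to\infty$, whose images $\gamma_k$ under $\tau\mapsto\Phi^\lambda(\xi_k)$ converge in the Hausdorff metric to a non-degenerate continuum $K\subset\CC$.

By Proposition \ref{prop:speed} and \eqref{eq:path}, the length of $\gamma_k$ near any non-exceptional parameter tends to $0$. So every finite point of $K$ is exceptional. By Lemma \ref{lem:exc} and Baire's theorem, a non-empty relatively open subset of $K$ lies in one of the arcs $I$. Let $n$ be the period of the corresponding cycle and $\rho$ its eigenvalue. After passing to a subsequence, subcurves of $\gamma_k$ converge to a non-degenerate subarc of $I$.

Choose a root of unity $\nu$, of order $q'>q$, in the interior of the image of that subarc under $\rho$. For large $k$, the curve $\gamma_k$ contains a parameter at which $\rho=r_k\nu$ with $r_k>0$, and these parameters tend to the point of $I$ where $\rho=\nu$. In particular $r_k\to1$.

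If $r_k\leq1$, the cycle is non-repelling. Suppose $r_k>1$. The limiting parabolic cycle has a single cycle of petals, because the other critical point is attracted to $\infty$. So exactly one cycle of period $nq'$ bifurcates from it, with eigenvalue $\rho_k'\to1$. By continuity of the holomorphic index,
\[
\frac1{1-r_k^{q'}}+\frac{q'}{1-\rho_k'}=O(1).
\]
Hence $\re\frac1{1-\rho_k'}\to+\infty$, and this cycle is attracting.

In both cases $\xi_k\in\M$. The non-repelling cycle then persists along all of $\gamma_k$, with the same period and eigenvalue. It cannot converge to the parabolic point $\infty$ of a limit map. Indeed, such a cycle would have period $1$ or $q$ and eigenvalue tending to a $q$th root of unity, whereas $q'>q$. So every finite point of $K$ has a second parabolic cycle. By Lemma \ref{lem:exc}, $K$ is countable, which is a contradiction.
\end{proof}

Note that if $\Phi^\omega(\xi)$ is finite and non-exceptional, then Proposition \ref{prop:speed} and \eqref{eq:path} also give the rate $|\Phi^\lambda(\xi)-\Phi^\omega(\xi)|=O(m(\lambda)^{-\kappa})$.

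\begin{proof}[Proof of Theorem \ref{thm:hausdorff}]
By Lemma \ref{lem:trap}, each point of $\RR^\omega_\circ$ has a neighbourhood contained in $\RR^\lambda$ for all large $m(\lambda)$. So $\Phi^\omega(\M)$ misses $\RR_\circ^\omega$.

By Montel's theorem, every point of $\mathcal B^\omega$ is a limit of parameters with an attracting cycle, and also a limit of parameters in $\RR^\omega_\circ$. For the finitely many degenerate parameters this follows because $\mathcal B^\omega$ has no isolated points. So any disk about a point of $\mathcal B^\omega$ meets both $M^\lambda$ and $\RR^\lambda$ for large $m(\lambda)$. Hence it meets $\partial M^\lambda=\Phi^\lambda(\partial\M)$. By Theorem \ref{thm:uniform}, $\mathcal B^\omega\subset\Phi^\omega(\partial\M)$.

Next let $\sigma\notin\mathcal B^\omega$ be a limit of points of $\RR^{\lambda_k}$, with $m(\lambda_k)\to\infty$. We claim that $\sigma\in\RR_\circ^\omega$. The parameter $\sigma$ has no attracting cycle, so its stable component contains no exceptional parameter. By density, $\sigma=\lim\Phi^{\lambda_k}(x_k)$ for some markings $x_k$. By Theorem \ref{thm:uniform}, $\Phi^\omega(x_k)$ lies in that stable component for large $k$. By Lemma \ref{lem:label}, it lies in $\RR^\omega_\circ$. By stability, so does $\sigma$.

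A finite point outside $\Phi^\omega(\M)$ is stable and lies in $\RR^\lambda$ for large $m(\lambda)$. By the claim, it belongs to $\RR^\omega_\circ$. Thus $\Phi^\omega(\M)\cap\C=M^\omega$. A stable point of $\Phi^\omega(\partial\M)$ would belong to $\RR^\omega_\circ$ by the claim, which is impossible. Thus $\Phi^\omega(\partial\M)\cap\C=\mathcal B^\omega$. Both images are continua, so $\infty$ is not isolated in either. This proves the first sentence of the theorem, and with Theorem \ref{thm:uniform} it gives $1\Rightarrow2\Rightarrow3$.

For $3\Rightarrow1$, suppose that $m(\lambda_k)\leq m_*$ along a subsequence. The quadratic map
\[
g(y)=\omega y\,\frac{1-y}{1-(1-\epsilon)y}
\]
fixes $0$ with eigenvalue $\omega$. On $|y|\leq1/2$ it satisfies
\[
g^q(y)=y-\epsilon q\frac{y^{q+1}}{1-y^q}+O(\epsilon^2).
\]
So for small $\epsilon\neq0$ the fixed point is non-degenerate, and its holomorphic index for $g^q$ is $\ind=-1/(\epsilon q)+O(1)$. Fix $\epsilon<0$ so small that $\re\ind>qm_*/(2\pi)+q+1$, and let $\sigma$ be the parameter of $g$.

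By a theorem of Buff and Epstein \cite{BE}, a fixed point of eigenvalue $1$ with $q$ petals, whose immediate basin contains only $q$ critical points, has $\re\ind<(q+1)/2$. Hence both critical points of $g$ lie in the basin, and $\sigma\in\RR^\omega_\circ$.

On the other hand, for the parameter $(\lambda_k,\sigma)$ a cycle of period $q$ bifurcates from the parabolic point. Its eigenvalue $\rho_k$ satisfies
\[
\frac1{1-\lambda_k^q}+\frac q{1-\rho_k}\to\ind,\qquad\text{where}\quad \re\frac1{1-\lambda_k^q}=\frac{q\,m(\lambda_k)}{2\pi}+\frac12+o(1).
\]
So $\re\frac1{1-\rho_k}>1/2$ for large $k$ in the subsequence, and the cycle is attracting. Thus $\sigma\in M^{\lambda_k}$ although $\sigma\notin\overline{M^\omega}$, and 3 fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limb}]
If a second fixed point has eigenvalue $\mu$, the index formula gives
\begin{equation}\label{eq:mu}
\sigma=\mu\,\frac{2-\lambda-\mu}{1-\lambda\mu}.
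\end{equation}
Divergence on $\mathbf L_{-p/q}$ is due to Petersen \cite{Pe}; we recall the reason. Away from the root, the wires land at a common repelling fixed point. By \cite[Lemma 7]{Uh}, a logarithm of its eigenvalue $\mu$ lies in a disk of radius $\pi/(q^2m)$ tangent to the imaginary axis at $-2\pi ip/q$. So $\mu\to\bar\omega$, and $\sigma\to\infty$ by \eqref{eq:mu}. The root follows by continuity of $\Phi^\omega$.

On the closed main component of $\M$, the eigenvalue $\mu$ does not depend on $\lambda$. By \eqref{eq:mu}, $\Phi^\omega$ is finite there, except at the root of $\mathbf L_{-p/q}$. It remains to treat a limb $\mathbf L_s$ with $s\neq-p/q$. We shall surround it by a curve on which the limit is finite.

Fix $\lambda_0$ with $m(\lambda_0)$ large. Let $\Xi$ be a quasiconformal conjugacy from $\PP_{\lambda_0}$, on an inner collar of its Julia set, to $z^2$ on an outer collar of the unit circle. Through the marking conjugacies, $\Xi$ defines a tubing of the quadratic-like family near $M^{\lambda_0}$. By \cite[Theorem 2]{DH}, the associated straightening map is continuous. On $M^{\lambda_0}$ it is the inverse of $\Phi^{\lambda_0}$. By its construction, it sends the parameter marked by a point $y$ near the Julia set to the point of $\C\setminus\M$ with B\"ottcher coordinate $\Xi(y)$.

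The wires cut $A_{\lambda_0}$ into $q$ sectors, containing the sets $h_{\lambda_0}(S^j\cap\A_{m(\lambda_0)})$. Under $\Xi$ their landing points become the cycle of angles of rotation number $-p/q$. The sector with $j=p$ corresponds to the angles of the wake of $\mathbf L_{-p/q}$. Choose rationals $s_-<-p/q<s_+$ with $s\notin[s_-,s_+]$ modulo $1$. Take them so near $-p/q$ that the roots of $\mathbf L_{s_\pm}$ have external angles $t_\pm$ belonging to the sectors adjacent to that wake.

Let $\mathcal T$ be the image under $h_{\lambda_0}$ of the tree of Section \ref{sec:trees}, constructed for $\PP$. The proof of Lemma \ref{lem:tail} applies to $\PP_{\lambda_0}$ and $\mathcal T$, with a fixed finite cover of $E$. So there are tails in $\mathcal T$ at the periodic points of angles $t_\pm$. Their images under $\Xi$ are invariant under inverse branches of iterates of $z^2$, so they land non-tangentially at $e^{2\pi it_\pm}$. By Lindel\"of's theorem and continuity of straightening, the parameters marked by points of the tails converge to the roots of $\Phi^{\lambda_0}(\mathbf L_{s_\pm})$.

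Continue the two tails in $\mathcal T$ towards $0$. They run in the sectors $j=p\pm1$. Stop them at the points corresponding to $\phi=1/q$ on $\partial\mathcal P^{p\pm1}_{1/q}$. These two points mark the same parameter. We therefore get an arc in $\RR^{\lambda_0}$ joining the two roots, consisting of parameters $\Phi^{\lambda_0}(x)$ with $x\notin S^p$ and with $\phi(x)$ real where defined. Close it by an arc through the main component. The resulting Jordan curve $\Gamma$ separates $\Phi^{\lambda_0}(\mathbf L_s)$ from $\Phi^{\lambda_0}(\mathbf L_{-p/q})$.

The maps $\Phi^\lambda$ define a holomorphic motion of $\Gamma\cup M^{\lambda_0}$ over a horodisk. It is continuous by the $\lambda$-lemma \cite{MSS}, and it preserves winding numbers. By Theorem \ref{thm:uniform}, it converges uniformly on $\Gamma$ to a continuous map into $\CC$. This map omits $\infty$, by Uhre's Theorem and \eqref{eq:mu}. So the moved curves are uniformly bounded for large $m(\lambda)$, and so is everything inside them. Since $\Phi^\lambda(\mathbf L_{-p/q})$ diverges, it is outside. Hence $\Phi^\lambda(\mathbf L_s)$ is inside, and $\Phi^\omega$ is finite on $\mathbf L_s$.
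\end{proof}

\end{document}
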